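# The sign of number skewness in the 1d interacting Bose gas from the exact Yang-Yang solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cumulants of the atom number in a one-dimensional Bose gas are derivatives of the Yang-Yang pressure. Their signs have so far been read from numerics or from expansions in limiting regimes. We prove results that hold at every repulsive coupling $g$. The skewness is positive whenever $\mu\le0$. The density grain skewness of Pietraszewicz and Deuar has a zero-temperature limit strictly between $-1$ and $0$, and both bounds are sharp. It stays negative for $T\le c\min(\mu,g^{3/2}\mu^{1/4})$, with $c$ an absolute constant. On every isotherm the $m$th cumulant changes sign at least $m-2$ times, and at strong coupling the skewness does so exactly once. These results exclude the large positive skewness reported at low temperature and the crossover reported along $\tau\sim1/\gamma$. We locate an error in the published integral equations that accounts for the latter.

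## I. Introduction

Number fluctuations in a one-dimensional Bose gas can be measured beyond the variance, and their higher moments are a sensitive probe of the equation of state [1]. The first of these, the skewness, tells whether the gas becomes more or less compressible as atoms are added.

The uniform gas is exactly solvable at $T=0$ [2] and at $T>0$ [3]. Pietraszewicz and Deuar [4] differentiated the Yang-Yang equations to obtain a hierarchy for the number moments, and interpreted the results as statistics of independent *density grains*. Their numerical phase diagram has a very large positive skewness along the whole $T\to0$ edge. Negative skewness is confined to a part of the fermionized gas, bounded below by an unexplained crossover.

More is known today. There are diagrammatic formulas for cumulants of any order [5], counting statistics in the classical field limit [6], expansions of the pressure in each asymptotic regime [7], and low-temperature expansions at fixed coupling [8,9]. Signs in limiting regimes can be read off from these. To our knowledge, none of them determines the sign of the third cumulant at general coupling, even at $T=0$. The difficulty is that the exact expression is a difference of terms that nearly cancel.

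Here we determine this sign on both sides of the quantum degeneracy crossover. For $\mu\le0$ a comparison principle gives a positive sign, separately at each quasimomentum. At $T=0$ a negative sign follows from a new concavity property of the circular plate capacitor. An estimate that is uniform in the coupling then carries this sign to $T>0$.

Sec. II sets out the equations. Secs. III, IV and V treat $\mu\le0$, the ground state, and low temperatures. Sec. VI draws the consequences for whole isotherms and higher moments, and compares with Ref. [4]. Sec. VII concerns observation, and Sec. VIII collects the results and states what remains open.

## II. System and exact solution

### A. System and units

We consider bosons with contact repulsion $g>0$ in the grand canonical ensemble, with $\hbar=m=k_B=1$. The dimensionless parameters are $\gamma=g/n$ and $\tau=2T/n^2$. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $a\asymp b$ when $c\le a/b\le C$.

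### B. The equations

Let $K$ denote both the kernel
$$K(k)=\frac{1}{\pi}\frac{g}{g^2+k^2},\qquad \int K=1,$$
and convolution with it. With $u=-\varepsilon/T$ and $\nu=\mu/T$, the Yang-Yang equations [3] are
$$u=\nu-\frac{k^2}{2T}+KF,\qquad F=\log(1+e^u),\qquad P=\frac{T}{2\pi}\int F\,dk. \tag{1}$$
They have a solution with $KF$ bounded [3]. The filling $\vartheta=e^u/(1+e^u)$ has $\sup\vartheta<1$, so the linearized equation is a contraction. This makes the solution unique and analytic in $\nu$.

As in Ref. [4], the number cumulants per unit length are $c_m=T^{m-1}\partial_\mu^mP$. The structure factor is $S_0=c_2/c_1$. The grain skewness and kurtosis of Ref. [4] are
$$s=\frac{c_1c_3}{c_2^2}=\frac{n\,\partial_\mu^2n}{(\partial_\mu n)^2},\qquad \kappa=3+\frac{c_1^2c_4}{c_2^3}. \tag{2}$$
We take (2) as a definition and use no heuristic picture of the grains. The skewness of the total atom number $N$ is $s\sqrt{S_0/N}$, so it has the sign of $s$.

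### C. The hierarchy

Write $F_j=\partial_\nu^jF$ and $u_j=\partial_\nu^ju$. Then $u_1=1+KF_1$, and $u_j=KF_j$ for $j\ge2$. Define
$$f=\vartheta u_1=F_1,\qquad h=(1-\vartheta)u_1,\qquad M=\vartheta^{-1}-K .$$
The quasimomentum density is $\rho=f/2\pi$, and $u_1=f+h$. Differentiating (1) gives
$$Mf=1,\qquad MF_2=hu_1,\qquad MF_3=h\,[\,3u_2+(h-f)u_1\,], \tag{3}$$
with $c_m=\int F_m\,dk/2\pi$.

The inverse $M^{-1}=\sum_{j\ge0}(\vartheta K)^j\vartheta$ is positive. Hence a bounded function $w$ with $Mw\ge0$ is nonnegative. It is strictly positive if $Mw$ is continuous and not identically zero.

## III. Skewness at nonpositive chemical potential

Let $\mu\le0$, so that $KF\ge u$, strictly for $k\ne0$. Jensen's inequality gives $1+Ke^u=Ke^F\ge e^{KF}$. Therefore
$$Me^u=1+e^u-Ke^u\le2+e^u-e^{KF}\le2=M(2f).$$
It follows that $e^u<2f$. Since $h=fe^{-u}$, this says
$$h>\tfrac12 . \tag{4}$$

Jensen's inequality also gives $K(f^2)\ge(Kf)^2=(u_1-1)^2$. Thus $M(f^2)\le fu_1-(u_1-1)^2$, and by (3) and (4),
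$$M(3F_2-f^2-f)\ge3hu_1-fu_1+(u_1-1)^2-1=u_1(4h-2)>0 .$$
So $3F_2\ge f^2+f$. Applying $K$ yields
$$3u_2\ge(u_1-1)^2+(u_1-1)=u_1(u_1-1).$$
The last equation of (3) now gives $MF_3\ge hu_1(2h-1)>0$. We conclude that, for all $g,T>0$,
$$\boxed{\ \mu\le0\quad\Longrightarrow\quad \partial_\mu^2\rho(k)>0\ \text{ for every }k,\quad\text{and hence } s>0 .\ } \tag{5}$$

The threshold in the pointwise statement is the best one that holds for all $g$. As $g\to\infty$, $F_3\to\vartheta(1-\vartheta)(1-2\vartheta)$, which is negative at $k=0$ for any $\mu>0$.

## IV. Skewness of the ground state

### A. Thermodynamics

Let $I=[-q,q]$ be the Fermi sea and $K_Iw=K(w\mathbf 1_I)$. The $T=0$ equations are [2,10]
$$Z=1+K_IZ,\qquad \varepsilon_0=\frac{k^2}{2}-\mu+K_I\varepsilon_0,\qquad \varepsilon_0(\pm q)=0,$$
$$n_0=\frac1{2\pi}\int_IZ,\qquad P_0=-\frac1{2\pi}\int_I\varepsilon_0 .$$
The resolvent $R(\cdot,p)=(1-K_I)^{-1}K(\cdot-p)$ is positive and symmetric, and $Z(p)=1+\int_IR(k,p)\,dk$.

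Put $\xi=Z(q)$ and $E=\partial_k\varepsilon_0(q)$. Differentiation gives
$$\partial_qZ=\xi[R(k,q)+R(k,-q)],\qquad \partial_kZ=-\xi[R(k,q)-R(k,-q)], \tag{6}$$
together with $\partial_k\varepsilon_0=(1-K_I)^{-1}k$ and $\partial_\mu\varepsilon_0=-Z$. From these follow the standard relations
$$\frac{dn_0}{dq}=\frac{\xi^2}{\pi},\qquad \frac{d\xi}{dq}=2\xi R(q,-q),\qquad v:=\frac{d\mu}{dq}=\frac E\xi=\frac{\pi n_0}{\xi^2}. \tag{7}$$
The last equality comes from $\int_IZ=2q\xi-\int_Ik\,\partial_kZ=2\xi E$.

Set $\sigma=\sqrt{2gn_0}$, and let primes in this section denote $d/dq$. By (7),
$$\partial_\mu n_0=\frac{\xi^4}{\pi^2n_0}=\frac{2\sigma'^2}{g}.$$
The $T=0$ value of (2) is $s_0=d\log(\partial_\mu n_0)/d\log n_0$, so
$$s_0=4\,\frac{d\log\xi}{d\log n_0}-1=\frac{\sigma\sigma''}{\sigma'^2}. \tag{8}$$
Since $\xi'>0$, we have $s_0>-1$. The task is to show that $\sigma''<0$.

### B. Concavity from electrostatics

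Place a disc $D_q$ of radius $q$ at height $g/2$ above the plane $z=0$ in $\mathbb R^3$. Let $\Omega=\{z>0\}\setminus D_q$. Let $U$ be harmonic in $\Omega$, equal to 1 on the disc, and zero on the plane and at infinity.

Gaudin [11] observed that the equation for $Z$ is Love's equation for this problem. Love's solution [12] is, in cylindrical coordinates,
$$U=\frac1\pi\int_IZ(k)\Big\{\big[r^2+(|z-\tfrac g2|+ik)^2\big]^{-1/2}-\big[r^2+(z+\tfrac g2+ik)^2\big]^{-1/2}\Big\}dk .$$
Above the disc it is analytic in position and in $q$. On the axis,
$$U=\sigma^2z^{-2}+O(z^{-4}). \tag{9}$$
Thus $\sigma^2$ is the dipole moment of the disc and its image.

We adapt the method of adding level sets, due to Gabriel [13] and Borell [14] (see also [15]). The difference from the usual capacity inequalities is the grounded plane, which makes the dipole moment the relevant quantity.

Extend $U$ by zero to $z<0$. Dilating its argument about the centre $x_c$ of the disc, by a factor above one, can only decrease $U$, by the maximum principle. So the harmonic function $(x-x_c)\cdot\nabla U$ is nonpositive, and therefore negative. In particular, $\nabla U\ne0$ in $\Omega$.

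Let $U_\pm$ be the potentials for radii $q\pm\delta$, and define
$$U^*(x)=\max_{x_++x_-=2x}\min\{U_+(x_+),U_-(x_-)\}.$$
For $0<t\le1$, the set $\{U^*\ge t\}$ is the Minkowski mean of the compact sets $\{U_\pm\ge t\}$. Hence $U^*$ is upper semicontinuous, equals 1 exactly on $D_q$, and vanishes on the plane and at infinity.

*The function $U^*$ is subharmonic in $\Omega$.* Take $x\in\Omega$, put $t=U^*(x)\in(0,1)$, and choose maximizers $x_\pm$. Then $U_\pm(x_\pm)=t$, and $\nabla U_\pm(x_\pm)=e/a_\pm$ for one unit vector $e$ and some $a_\pm>0$. Otherwise, opposite displacements of $x_+$ and $x_-$ would raise the minimum.

Put $a=(a_++a_-)/2$. Displace $x_\pm$ by $(a_\pm/a)y\pm\omega(y)e$, where $\omega$ is a quadratic form. The midpoint moves by $y$, and the two potentials become
$$t+\frac{e\cdot y}{a}\pm\frac{\omega(y)}{a_\pm}+Q_\pm(y)+o(|y|^2),$$
where $Q_\pm$ are harmonic quadratic forms. Choosing $\omega$ to equalize the quadratic terms gives
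$$U^*(x+y)\ge t+\frac{e\cdot y}a+\frac{a_+Q_+(y)+a_-Q_-(y)}{2a}+o(|y|^2).$$
The polynomial on the right is harmonic. So any smooth function touching $U^*$ from above has nonnegative Laplacian at the contact point, which is the viscosity criterion for subharmonicity.

By the maximum principle, $W=U-U^*$ is nonnegative and superharmonic. The case $\delta=0$ shows that the sets $\{U\ge t\}$ are convex.

Let $\sigma_\pm=\sigma(q\pm\delta)$ and $\bar\sigma=(\sigma_++\sigma_-)/2$. Choosing $x_\pm=(\sigma_\pm/\bar\sigma)x$ on the axis and using (9), we get
$$0\le\limsup_{z\to\infty}z^2W\le\sigma^2-\bar\sigma^2. \tag{10}$$
Hence $\sigma''\le0$.

### C. Strictness

Suppose that $\sigma''=0$ at some $q$. The right side of (10) is then $o(\delta^2)$.

For a closed ball $B\subset\Omega$, the function $W$ is at least $\min_BW$ times the harmonic measure of $B$. Along the axis, that harmonic measure decays as a positive multiple of $z^{-2}$. This follows from odd reflection in the plane, a Kelvin transform and Hopf's lemma. Therefore
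$$\min_BW=o(\delta^2)\quad\text{for every such ball.} \tag{11}$$

Let $H(e,t,q)$ be the support function of the convex set $\{U\ge t\}$. For small $t$, Eq. (9) and Laplace's equation show that its boundary has positive curvature at the top. So $H$ is smooth for $e$ near the vertical and $t$ in a small interval.

Support functions add under Minkowski addition, so $W\ge0$ gives $H_{qq}\le0$. Suppose $H_{qq}<0$ at some $(e,t)$ in this range. Near the corresponding boundary point, the level surfaces of $U$ would then lie a distance of order $\delta^2$ outside those of $U^*$. Since $H_t$ is bounded there, $W$ would be at least a positive multiple of $\delta^2$ on a fixed ball, contradicting (11). Hence $H_{qq}=0$ throughout this range.

Let $z(t,q)$ be the height of the top of the level surface, and $b(t,q)$ its radius of curvature there. Both are linear in $H$, so $b$, $z_t$ and $z_{tt}$ have vanishing second $q$-derivatives at our $q$. On the axis $U_{rr}=U_z/b$, so Laplace's equation reads
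$$b\,z_{tt}=2z_t^2 .$$
Let $\lambda_1,\lambda_2,\lambda$ be the logarithmic $q$-derivatives of $b,z_{tt},z_t$. Differentiating this equation once and twice gives
$$\lambda_1+\lambda_2=2\lambda,\qquad \lambda_1\lambda_2=\lambda^2 .$$
Thus $\lambda_2=\lambda$, which says that $\lambda=z_{tq}/z_t$ is independent of $t$. Consequently $z_q=\lambda z+\lambda_0$ with a constant $\lambda_0$, or
$$\partial_qU=-(\lambda z+\lambda_0)\,\partial_zU .$$
By analyticity this holds on the whole axis above the disc.

Comparison with (9) gives $\lambda=\sigma'/\sigma>0$ and $\lambda_0=0$. Now let $z\downarrow g/2$. The left side vanishes, because $U=1$ there for all $q$. The right side does not, by Hopf's lemma. This contradiction proves $\sigma''<0$. By (8),
$$\boxed{\ -1<s_0(\gamma)<0\quad\text{for every }0<\gamma<\infty .\ } \tag{12}$$

Equivalently, the Luttinger parameter $\xi^2$ strictly decreases with $\gamma$, while $\sqrt\gamma\,\xi^2$ strictly increases.

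### D. The two limits

For $q/g\to0$, the Neumann series is analytic in $q$ and gives $n_0=q/\pi+O(q^2/g)$. Hence $s_0\to-1$.

For $\alpha=g/q\to0^+$ we use Kirchhoff's formula, proved by Hutson [16] (see also [17]):
$$\frac{n_0}{q}=\frac1{4\alpha}+\frac1{4\pi}\log\frac1\alpha+\frac{\log16\pi-1}{4\pi}+o(1). \tag{13}$$
We need to differentiate it, and this requires a bound for complex $\alpha$.

Rescale $I$ to $[-1,1]$ and let $d=1-|x|$. Then $2\pi n_0/q=\int A^{-1}1$, where $A$ is the compression to $[-1,1]$ of the Fourier multiplier $1-e^{-\alpha|\omega|}$. Take $\alpha$ small with $|\arg\alpha|\le\pi/4$.

The real part of the multiplier is at least its value at $\operatorname{Re}\alpha$. Schur's test therefore gives
$$\operatorname{Re}\int\bar\phi\,A\phi\ge c\int\frac{|\alpha|}{|\alpha|+d}\,|\phi|^2 .$$
So $A^{-1}$ exists and is analytic in $\alpha$. By Cauchy-Schwarz,
$$\Big|\int\varrho\,A^{-1}\varrho\Big|\le C\int\frac{|\alpha|+d}{|\alpha|}\,|\varrho|^2 . \tag{14}$$

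Let $Y(x)=\sqrt{1-x^2}$ and $\varrho=1-AY/\alpha$. The harmonic extension of $Y\mathbf 1_{[-1,1]}$ to the upper half-plane is $\operatorname{Re}[Y(\zeta)+i\zeta]$. It follows, first for real $\alpha$ and then by continuation, that
$$\varrho=\frac{Y(x+i\alpha)+Y(x-i\alpha)-2Y(x)}{2\alpha}.$$
Thus $|\varrho|\le C|\alpha|(|\alpha|+d)^{-3/2}$, and (14) is $O(1)$. For $d>2|\alpha|$, Taylor's formula gives $\varrho=\frac\alpha2Y^{-3}+O(|\alpha|^3d^{-7/2})$. Therefore
$$\int A^{-1}1=\frac1\alpha\int Y+\frac1\alpha\int Y\varrho+\int\varrho A^{-1}\varrho=\frac\pi{2\alpha}+\frac12\log\frac1\alpha+O(1).$$

The remainder in (13) is thus bounded and analytic in the sector, and it tends to zero on the real axis. By Vitali's theorem, its $j$th derivative is $o(\alpha^{-j})$ there. In units $g=1$ we may therefore differentiate
$$\sqrt{n_0}=\frac q2+\frac{\log q}{4\pi}+\text{const}+o(1) \tag{15}$$
any number of times. Eq. (8) gives $s_0\sim-g/(2\pi q)\sim-\sqrt\gamma/4\pi$. Both bounds in (12) are therefore sharp.

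Put $\ell=\min(g,q)$. The two limits, together with continuity and the strict inequality (12), give uniformly in $g$
$$n_0\asymp\frac{q^2}{\ell},\quad v\asymp q,\quad \mu\asymp q^2,\quad \partial_\mu n_0\asymp\frac1\ell,\quad -\partial_\mu^2n_0\asymp q^{-3}. \tag{16}$$

## V. Skewness at low temperature

We now continue the pressure to complex $\mu$, so that Cauchy's estimate controls its derivatives. Moving the contour through complex Fermi points is a familiar device [18]. What we need in addition is uniformity in $g$.

Fix $\mu>0$, with the associated $q,\xi,E,v$. Choose units with $\ell=1$, so that $g,q\ge1$ and $E\ge q$. Let $\mathcal D$ be the union of the real line and the two discs $|p\mp q|\le1/4$. Write $d_p=\big||\operatorname{Re}p|-q\big|$. The integral equations extend $Z$, $\varepsilon_0$ and $R$ to $\mathcal D$.

### A. Ground state estimates

The function $w=1-K_I1$ satisfies $(1-K_I)^{-1}w=1$, as used by Hutson [16]. On $I$ it also satisfies
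$$w(k)\ge\int_q^{q+g}K(k-p)\,dp\ge\frac g3K(k-q).$$
Hence $R(k,\pm q)\le3$ on $I$.

For real $k$ we have $|K(k-p)|\le C(1+d_p)^2K(k\mp q)$, where $\pm q$ is the Fermi point nearer to $p$. Combining this with (6) and the defining equations gives
$$|R(k,p)|\le C(1+d_p)^2,\qquad |Z(p)|\le C\xi(1+d_p)\qquad(k,p\in\mathcal D). \tag{17}$$
For real $|p|\ge q$ we also have $Z(p)\le\xi$.

On odd functions, $K$ acts through the kernel
$$K^-(k,p)=K(k-p)-K(k+p)=\frac{4gkp/\pi}{[g^2+(k-p)^2][g^2+(k+p)^2]},\qquad p>0 .$$
It is positive for $k>0$, so $\partial_k\varepsilon_0\ge k$ there. In the disc about $q$, $|K^-(k,p)|\le CK^-(q,p)$, so $|\partial_k\varepsilon_0|\le CE$. By Cauchy's estimate there is an absolute $r\le1/16$ such that $|\partial_k\varepsilon_0/E-1|\le1/10$ for $|k-q|\le2r$.

Next, the map $\Phi\mapsto k^{-1}K(k\Phi)$ on even functions is radial convolution in $\mathbb R^3$ with $g/[\pi^2(g^2+|x|^2)^2]$. It preserves nonnegative, radially nonincreasing functions, and so does truncation to a ball. Applying this to the Neumann series shows that $\partial_k\varepsilon_0/k$ is nonincreasing on $(0,q]$. Hence $\partial_k\varepsilon_0\ge Ek/q$ there.

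Integrating these slope bounds, we obtain for real $p$
$$-\varepsilon_0(p)\ge\tfrac12Ed_p\quad(|p|\le q),\qquad \varepsilon_0(p)\ge\tfrac12Er+q(d_p-r)\quad(|p|\ge q+r). \tag{18}$$

### B. Calculation

Let $\eta\ll r$ be a small absolute constant, and assume $T\le\eta q$. At chemical potential $\mu+\Delta$ we seek
$$\varepsilon=\varepsilon_0-\Delta Z+\phi,\qquad |\Delta|<\eta v,\qquad \|\phi\|_\infty<\eta E .$$
Here $\phi$ is even, bounded and continuous on $\mathcal D$, and analytic in the discs. The constants $C$ below do not depend on $\eta$.

Recall that $v\xi=E$. By (17) and (18), $|\varepsilon-\varepsilon_0|\le|\varepsilon_0|/4$ for real $p$ with $d_p\ge r$. In $|p-q|\le2r$ we have $|\partial_p\varepsilon/E-1|\le1/5$. So $\varepsilon$ has exactly one zero $Q$ there, and $|Q-q|\le C\eta$.

Let $\Gamma$ be the real line with $[q-r,q+r]$ replaced by two segments meeting at $Q$, and likewise at $-Q$. Put $\tilde\varepsilon=-\varepsilon$ on the part between $-Q$ and $Q$, and $\tilde\varepsilon=\varepsilon$ on the rest. Then $|\arg\tilde\varepsilon|\le\pi/4$ on $\Gamma$, and $|\tilde\varepsilon|\ge cE|p\mp Q|$ on the segments.

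Define $J=J_0+\Theta$, where
$$J_0[\psi]=-\int_q^Q[\psi(p)+\psi(-p)]\,\varepsilon(p)\,dp,\qquad \Theta[\psi]=T\int_\Gamma\psi\,\log(1+e^{-\tilde\varepsilon/T})\,dp .$$
Both depend analytically on $(\phi,\Delta)$. For $|\psi|\le(1+d_p)^2$ they obey
$$|J_0[\psi]|\le C\eta^2E,\qquad |\Theta[\psi]|\le CT^2/E\le C\eta^2E. \tag{19}$$
The first bound follows from $|Q-q|\le C\eta$. For the second, the segments and the interior each contribute at most $CT^2/E$, by the lower bounds on $|\tilde\varepsilon|$. The exterior contributes at most $CTe^{-cE/T}\le CT^2/E$, by (18) and $T\le q$.

For real $\varepsilon$ we have the identity
$$T\int\psi\log(1+e^{-\varepsilon/T})\,dp=-\int_I\psi\,\varepsilon\,dp+J[\psi].$$
Inserting it into (1) and inverting $1-K_I$ gives
$$\phi(k)=-J[R(k,\cdot)],\qquad P(\mu+\Delta,T)=P_0(\mu)+n_0\Delta+\frac{J[Z]}{2\pi}. \tag{20}$$

By (17) and (19), the map $\phi\mapsto-J[R(k,\cdot)]$ sends the ball of radius $\eta E$ analytically into the ball of radius $C\eta^2E$. By Cauchy's estimate, for small $\eta$ it is a contraction on the ball of radius $\eta E/2$. Its fixed point is analytic in $\Delta$. For real $\Delta$ the fixed point is real, so by uniqueness it gives the Yang-Yang solution.

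The same construction with $\Theta$ omitted gives the ground state at $\mu+\Delta$. By (19), the two fixed points differ by at most $CT^2/E$. The functional $J_0[Z]$ is Lipschitz in $\phi$ on the smaller ball with constant $C\xi$, and $|\Theta[Z]|\le C\xi T^2/E$. Therefore
$$|P(\mu+\Delta,T)-P_0(\mu+\Delta)|\le CT^2/v\qquad\text{for complex }|\Delta|<\eta v .$$

### C. Results

Restoring units and applying Cauchy's estimate, we have for every $m$ and all $T\le\eta q\ell$
$$\big|\partial_\mu^m(P-P_0)\big|\le\frac{C\,m!\,T^2}{v\,(\eta v\ell)^m}. \tag{21}$$

Compare this with (16). The relative errors of $n$, $\partial_\mu n$ and $\partial_\mu^2n$ are of order $T^2/q^4$, $T^2/(q^3\ell)$ and $T^2/(q\ell^3)$. The last is the largest, and $q\ell^3\le(q\ell)^2$. Define
$$T_*=\min(\mu,\ g^{3/2}\mu^{1/4})\asymp\sqrt{q\ell^3}.$$
Then, with absolute constants and for all $g,\mu>0$,
$$\boxed{\ T\le cT_*\quad\Longrightarrow\quad s=s_0\,\big[1+O(T^2/T_*^2)\big]<0 ,\ } \tag{22}$$
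where $s_0$ is taken at the same $\mu$ and $g$.

Since $n\asymp n_0$ in this region and $n$ increases with $\mu$, the region contains all points with
$$\tau\le c\min(1,\gamma^{7/4}).$$

## VI. Kurtosis, higher moments and the phase diagram

### A. Every isotherm

Fix $g$ and $T$. By (5) and (22), $c_3$ is positive for $\mu\le0$ and negative for $\mu\ge C\max(T,T^4/g^6)$.

For $m\ge3$, $c_m$ tends to zero at both ends of the isotherm. For $\mu\to-\infty$ this follows from the fugacity expansion. For $\mu\to\infty$ it follows from (15) and (21).

If a function vanishes at both infinities and changes sign $j$ times, its derivative changes sign at least $j+1$ times. Since $c_{m+1}=T\partial_\mu c_m$, induction shows that **$c_m$ changes sign at least $m-2$ times on every isotherm**. In particular, below-Gaussian kurtosis $\kappa<3$ occurs at every coupling.

For $\gamma$ bounded away from zero, (21) also shows that each normalized cumulant $c_1^{m-2}c_m/c_2^{m-1}$ equals its finite ground state value up to $O(\tau^2)$. The error is uniform as $\gamma\to\infty$. In that limit $n_0\propto\sqrt\mu$, and the ground state values are $(-1)^m(2m-5)!!$, giving $s=-1$ and $\kappa=6$.

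### B. Strong coupling

Set $T=1$. By (22) there is an absolute $\Lambda$ such that $c_3<0$ for all $\mu\ge\Lambda$ and $g\ge1$. By (5), only $0\le\mu\le\Lambda$ remains to be examined.

On a fixed complex neighbourhood of this interval with $|\operatorname{Im}\mu|\le1$, Eq. (1) is a contraction for $KF$ when $g$ is large, because $\sup K=1/\pi g$. So $P$ and its derivatives on the interval differ from the free fermion values by $O(1/g)$.

Let $p(\mu)=1/[4\cosh^2(\mu/2)]$. One integration by parts gives the free fermion cumulant as
$$\frac{c_3}{p(\mu)}=\frac1{2\sqrt2\,\pi}\int_0^\infty\Big[1-\frac{p(\mu-y)}{p(\mu)}\Big]\frac{dy}{y^{3/2}} .$$
Since $(\log p)''<0$, the right side has a strictly negative $\mu$-derivative. It is positive at $\mu=0$ and negative for large $\mu$. It therefore has one zero $\nu_*>0$, which is simple. We may take $\Lambda>\nu_*$.

A simple zero persists, and no others appear, under a small $C^1$ perturbation. Hence **for $g^2\ge CT$ the skewness changes sign exactly once on the entire isotherm**, at
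$$\mu=T\big[\nu_*+O(\sqrt T/g)\big],\qquad \mathrm{Li}_{-3/2}(-e^{\nu_*})=0. \tag{23}$$

### C. The reported crossover

Eq. (22) contradicts the large positive skewness at $T\to0$ reported in Ref. [4]. It also excludes the sign change reported along $\tau\approx30/\gamma$ at large $\gamma$.

The hierarchy in the arXiv version of Ref. [4] contains an error. With primes now denoting $\partial_\mu$, differentiating $\varepsilon'=-1+K(\vartheta\varepsilon')$ gives
$$\varepsilon''=K\big[\vartheta\varepsilon''-\vartheta(1-\vartheta)\,\varepsilon'^2/T\big].$$
Sec. V B of that paper has $\vartheta^2$ in place of $\vartheta(1-\vartheta)$, and its equation for $\varepsilon'''$ inherits the change. Its equations for $S_0$ are unaffected.

A leading-order estimate, which is not used in our proofs, shows the effect. For $\gamma\gg1$ and $\tau\ll1$, the incorrect term shifts $\varepsilon''$ by $-2/(\gamma T)$. This shifts $s$ by $2/(\gamma S_0)$, where $S_0\approx\tau/2\pi^2$. The printed equations therefore give
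$$s\approx-1+\frac{4\pi^2}{\gamma\tau}.$$
This diverges as $\tau\to0$ and vanishes at $\tau\approx39/\gamma$, close to the reported line.

## VII. Observation

For large imaging bins, $\langle\delta N^3\rangle/\langle N\rangle=sS_0^2$. In a cold fermionized gas this should approach $-S_0^2$. At weak coupling and very low temperature it should approach $-\sqrt\gamma\,S_0^2/4\pi$, which is small. The measurements of Ref. [1], made in a warmer quasicondensate, found a third moment compatible with zero.

The sign change can also be sought in mean density profiles. Within the local density approximation it is an inflection point of $n(\mu)$. By (5), it always lies on the $\mu>0$ side.

## VIII. Conclusions

We have proved the following from the Yang-Yang equations.

1. For all $g$ and $T$, the skewness is positive when $\mu\le0$.
2. For all $\gamma$, its ground state value satisfies the sharp bounds $-1<s_0<0$.
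3. It is negative for $\tau\le c\min(1,\gamma^{7/4})$, with the uniform error estimate (22).
4. On every isotherm the $m$th cumulant has at least $m-2$ sign changes.
5. For $g^2\ge CT$ the skewness has exactly one sign change, given by (23).

The constants $c$ and $C$ are absolute, but we have not evaluated them. When $g^2/T$ is not large, our arguments do not determine the sign in the window $0<\mu<C\max(T,T^4/g^6)$, which includes the thermal quasicondensate. We expect a single sign change there as well, but have not proved it.
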